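\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algpseudocode,algorithm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\Y}{\mathcal Y}
\newcommand{\SFM}{\mathrm{SFM}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Symmetric Submodular Minimization Under Hereditary Constraints\\
in Nearly Quadratic Oracle Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm that minimizes a symmetric submodular
function on $n$ elements over the nonempty members of any hereditary
family with $O(n^2\log^4 n)$ oracle calls. The previous bound, due to
Goemans and Soto [2010], was $O(n^3)$. The algorithm finds all minimal
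optimal solutions, and in fact all extreme sets of the function.
Without constraints it needs only $O(n^2\log^2 n)$ calls. To our
knowledge this is the first deterministic improvement on the cubic
bound of Queyranne [1998].

Both results are reductions to ordinary submodular function
minimization, with overheads $O(\log^3 n)$ and $O(\log n)$. The stated
bounds follow by using the recent algorithm of Ene and Nguyen [2026].
They hold for real-valued functions, and the number of arithmetic
operations is polynomial in $n$.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n\ge 2$ elements and let $f:2^V\to\R$ be given by
a value oracle. The function $f$ is \emph{submodular} if
\[
f(A\cap B)+f(A\cup B)\le f(A)+f(B)
\]
for all $A,B\subseteq V$. It is \emph{crossing submodular} if this
holds whenever the four sets $A\cap B$, $A\sm B$, $B\sm A$ and
$V\sm(A\cup B)$ are nonempty, and it is \emph{symmetric} if
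$f(A)=f(V\sm A)$ for every $A$. Cut functions of graphs and
hypergraphs, connectivity functions of matroids, and the mutual
information between a set of random variables and its complement are
all symmetric and submodular. The empty set always minimizes such a
function, so the basic problem is the following.

\paragraph{Unconstrained Minimization Problem:} Given a symmetric
crossing submodular function $f$, minimize $f(A)$ subject to
$\emptyset\ne A\subsetneq V$.\\

Queyranne~\cite{Q98} solved this problem with $O(n^3)$ oracle calls.
Goemans and Soto~\cite{GS} showed that the same number suffices under
a very general type of constraint. A family $\I\subseteq 2^V$ is
\emph{hereditary} if it is closed under taking subsets. Cardinality,
knapsack and matroid constraints define such families, and so does any
conjunction of them. We assume that $\I$ has a nonempty member and is
given by a membership oracle.

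\paragraph{Hereditary Minimization Problem:} Given a symmetric crossing
submodular function $f$ and a hereditary family $\I$, minimize $f(A)$
subject to $\emptyset\ne A\in\I$.\\

An optimal solution is \emph{minimal} if none of its proper subsets is
an optimal solution. The cubic bound has remained the best
deterministic bound for both problems; see the recent account of Fox
and Woodruff~\cite{FW}. For the hereditary problem we know of no better
randomized bound in the literature either. Our main result saves a
factor of nearly $n$.

\begin{thm}\label{thm-main}
A deterministic algorithm finds all minimal optimal solutions of the
hereditary minimization problem with $O(n^2\log^4 n)$ calls to the value
oracle, $O(n)$ calls to the membership oracle, and a number of
arithmetic operations polynomial in $n$.
\end{thm}

We obtain this by a reduction. Fix any deterministic algorithm that
returns some minimizer of a real-valued submodular function on $m$
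elements with at most $\SFM(m)$ oracle calls. We assume that
$\SFM(1)\ge1$ and that $\SFM(m)/m^2$ is nondecreasing. Ene and
Nguyen~\cite[Section~1]{EN} give a deterministic algorithm with
$O(m^2\log m)$ oracle calls and $O(m^{\omega+1}\log^{O(1)}m)$ further
operations in exact real arithmetic, where $\omega$ is the matrix
multiplication exponent. This is the only external result that we use.
Jiang~\cite{J22} had earlier reached the same number of calls with
exponential running time.

A nonempty set $X$ is \emph{extreme} if $f(Y)>f(X)$ for every nonempty
$Y\subsetneq X$. There are at most $2n-1$ extreme sets, and every
minimal optimal solution is one of them, whatever the family $\I$ is.
Theorem~\ref{thm-main} is therefore a consequence of the next
statement, which also improves the $O(n^3)$ algorithm of
Nagamochi~\cite{N10} for listing extreme sets.

\begin{thm}\label{thm-extreme}
All extreme sets of a symmetric crossing submodular function can be
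found deterministically with $O(\SFM(n)\log^3 n)$ oracle calls.
\end{thm}

The first part of the proof already handles the unconstrained problem.

\begin{thm}\label{thm-unconstrained}
The unconstrained minimization problem can be solved deterministically
with $O(\SFM(n)\log n)$ oracle calls, and thus with $O(n^2\log^2 n)$
oracle calls.
\end{thm}

Outside the calls to the minimization routine, both reductions use a
number of arithmetic operations polynomial in $n$. This will be evident
from the algorithms, so we count only oracle calls.

Section~\ref{sec-order} reduces the search for all extreme sets to the
search for those containing one given element. These sets form a
chain, which may be long. The main difficulty is to divide this chain
evenly without random sampling, and Section~\ref{sec-hidden} gives a
way to do so. Section~\ref{sec-hereditary} assembles the algorithm.
Section~\ref{sec-ext} covers some wider classes of objectives and says
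what remains open.

\paragraph{Other related work.}
The cubic algorithms build an ordering of the ground set with $O(n^2)$
calls, contract its last two elements, and repeat. Nagamochi and
Ibaraki~\cite{NI98} use this scheme to list all minimal minimizers, and
Iwata and Konno~\cite{IK} describe a continuous family of suitable
orderings. Fox and Woodruff~\cite{FW} solve the hereditary problem with
$O(n^3)$ comparisons of function values. The link between hereditary
constraints and extreme sets is not new, and the journal version
of~\cite{GS} treats both problems. Symmetry cannot be dropped: Svitkina
and Fleischer~\cite{SF} prove strong inapproximability results for
general submodular functions under a cardinality constraint.

Our starting point is the isolating cut technique of Li and
Panigrahi~\cite{LP}. Chekuri and Quanrud~\cite{CQ} and Mukhopadhyay and
Nanongkai~\cite{MN} extended it to symmetric submodular functions and
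obtained randomized reductions for the unconstrained problem. The
reduction in~\cite{CQ} makes $O(\SFM(n)\log^2 n)$ calls, so
Theorem~\ref{thm-unconstrained} also improves the randomized bound.
The technique has further given randomized algorithms for the extreme
sets of a graph (Cen, Li and Panigrahi~\cite{CLP}) and for Gomory--Hu
trees of symmetric submodular functions (Kenneth-Mordoch and
Krauthgamer~\cite{KK}). The deterministic algorithm of~\cite{LP} relies
on expander decompositions of the graph, which we do not use. We do
borrow from it the ideas of thinning a set of terminals and of
separating terminals by the bits of their names. The recursion in
Section~\ref{sec-order} is related to Kolmogorov's divide-and-conquer
method for ordered cuts~\cite{Kol}. The deduction of constraints from
large marginal values in Lemma~\ref{lem-reduce} follows the pattern of
Iwata, Fleischer and Fujishige~\cite{IFF}.

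\section{Extreme sets and isolating cuts}\label{sec-order}

We write $A+v$ for $A\cup\{v\}$ and $A-v$ for $A\sm\{v\}$. It is
convenient to work with a class of functions that is closed under
restriction.

\begin{defn}
A \emph{system} $(V,f)$ consists of a finite set $V$ and a real
function $f$ on its nonempty subsets such that
\begin{align}
f(A\cap B)+f(A\cup B)&\le f(A)+f(B)
 &&\text{if } A\cap B\ne\emptyset,\label{eq-sub}\\
f(A\sm B)+f(B\sm A)&\le f(A)+f(B)
 &&\text{if } A\sm B\ne\emptyset\ne B\sm A.\label{eq-posi}
\end{align}
\end{defn}

These are the intersecting submodular and intersecting posimodular
functions of~\cite{NI98}. A symmetric crossing submodular function
satisfies \eqref{eq-posi}. Indeed, \eqref{eq-posi} is an equality if
$A\cap B=\emptyset$ or $A\cup B=V$, and otherwise it is the submodular
inequality for $A$ and $V\sm B$. Such a function also satisfies
\eqref{eq-sub} on the subsets of $V-r$, for any $r\in V$. Hence
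$(V-r,f)$ is a system.

For $\emptyset\ne A\subseteq C$, an \emph{$(A,C)$-minimizer} is a set
that minimizes $f(Y)$ subject to $A\subseteq Y\subseteq C$. By
\eqref{eq-sub}, finding one is a submodular minimization on $|C\sm A|$
elements. Our assumption on $\SFM$ gives
\begin{equation}\label{eq-cost}
\SFM(m)\le (m/n)^2\,\SFM(n)\qquad\text{for }1\le m\le n.
\end{equation}
In particular, $O(n)$ minimizations on disjoint ground sets cost
$O(\SFM(n))$ calls in total. The following facts are standard.

\begin{lem}\label{lem-basic}
In a system on $n$ elements the following hold.
\begin{enumerate}
\item[(a)] Two extreme sets are disjoint or nested. Hence there are at
most $2n-1$ of them.
\item[(b)] Every nonempty set $Y$ contains an extreme set of value at
most $f(Y)$.
\item[(c)] If an extreme set $X\subseteq C$ meets $A$, then $X$ is
contained in every $(A,C)$-minimizer.
\end{enumerate}
\end{lem}

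\begin{proof}
Two intersecting extreme sets that are not nested would violate
\eqref{eq-posi}, which gives (a). For (b), take a minimal minimizer of
$f$ among the nonempty subsets of $Y$. For (c), let $M$ be an
$(A,C)$-minimizer. Then $f(X\cup M)\ge f(M)$, so \eqref{eq-sub} gives
$f(X\cap M)\le f(X)$. As $X$ is extreme, $X\cap M=X$.
\end{proof}

Suppose that a list of candidates contains all extreme subsets of a
set $C$. By (b), a candidate $X\subseteq C$ is extreme if and only if no
candidate $Y\subsetneq X$ has $f(Y)\le f(X)$. We call the removal of
the other candidates \emph{filtering}.

We now construct an ordering of $V$, together with a region for each
element. Let $U$ be the set of elements not yet placed in the ordering.
We start with $U=V$ and call Algorithm~\ref{alg-halve} on $C=V$
repeatedly, until $U$ is empty.

\begin{algorithm}[ht]
\caption{Halve $(C)$}\label{alg-halve}
\begin{algorithmic}[1]
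\Require{A set $C$ that meets $U$.}
\Ensure{At least half of the elements of $C\cap U$, and no others,
leave $U$.}
\State{$t\gets|C\cap U|$.}
\If{$t=1$, say $C\cap U=\{u\}$}
 \State{Append $u$ to the ordering, with region $C$, and remove $u$
 from $U$.}
\Else
 \While{$|C\cap U|>t/2$}
  \State{Split $C\cap U$ into sets $A$ and $B$ whose sizes differ by at
  most one.}
  \State{Find an $(A,C\sm B)$-minimizer $M_A$ and a
  $(B,C\sm A)$-minimizer $M_B$.}
  \State{Call Halve on the smaller of $M_A\sm M_B$ and $M_B\sm M_A$.}
 \EndWhile
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{prop}\label{prop-order}
Given a system on $n$ elements, this procedure makes
$O(\SFM(n)\log n)$ oracle calls. It produces an ordering
$u_1,\dots,u_n$ and regions $C_i$, with
$u_i\in C_i\subseteq\{u_1,\dots,u_i\}$, such that
\begin{enumerate}
\item[(a)] every extreme set whose last element is $u_i$ is contained
in $C_i$;
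\item[(b)] $\sum_i\SFM(|C_i|)=O(\SFM(n))$.
\end{enumerate}
\end{prop}

\begin{proof}
We claim that throughout a call on $C$, every extreme set $X$ with
$\emptyset\ne X\cap U\subseteq C$ is contained in $C$. This is trivial
for $C=V$. If it holds at the start of a call, it continues to hold,
because only elements of $C$ leave $U$. It remains to check the start
of a recursive call. The sets $M_A\sm M_B$ and $M_B\sm M_A$ are feasible
for the two minimizations, so by \eqref{eq-posi} they are minimizers as
well. Say the call is made on $C'=M_A\sm M_B$, so that $C'\cap U=A$. If
$\emptyset\ne X\cap U\subseteq A$, then $X\subseteq C\sm B$, and
Lemma~\ref{lem-basic}(c) gives $X\subseteq C'$. This proves the claim.
When $u_i$ is appended we have $C_i\cap U=\{u_i\}$, so
$C_i\subseteq\{u_1,\dots,u_i\}$ and (a) follows.

Consider an iteration of the loop that starts with $|C\cap U|=p$. It
removes at least $\lfloor p/2\rfloor/2\ge(p-1)/4$ elements, and so
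multiplies $p-1$ by at most $3/4$. After three iterations we would have
$p-1\le\frac{27}{64}(t-1)<\frac12(t-1)$, that is, $p\le t/2$. Thus
there are at most three iterations. Each recursive call is on a set of
size at most $|C|/2$. Below a call on $V$, there are therefore at most
$3^d$ calls at depth $d$, each on at most $n/2^d$ elements. By
\eqref{eq-cost}, the total cost is
$O(\SFM(n))\sum_d(3/4)^d=O(\SFM(n))$. There are $O(\log n)$ calls on
$V$.

For (b), note that a recursive call receives at least
$\lfloor p/2\rfloor\ge p/3>t/6$ elements of $U$. So if a call on $V$
starts with $|U|=t$, it creates regions only at depths $d\ge\log_6t$.
Their contribution to the sum in (b) is at most
\[
\SFM(n)\sum_{d\ge\log_6 t}(3/4)^d\le 4\,\SFM(n)\,t^{-\log_6(4/3)}.
\]
The value of $t$ at least halves between consecutive calls on $V$, so
these bounds add up to $O(\SFM(n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unconstrained}]
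Fix $r\in V$ and apply Proposition~\ref{prop-order} to $(V-r,f)$. By
symmetry and Lemma~\ref{lem-basic}(b), some extreme subset of $V-r$ is
optimal. It contains $u_i$ and lies in $C_i$ for some $i$. So we compute
a $(\{u_i\},C_i)$-minimizer for each $i$ and return the best one. This
takes $O(\SFM(n))$ further calls.
\end{proof}

\section{Locating a hidden level}\label{sec-hidden}

For the hereditary problem we need every extreme subset of $C_i$ that
contains $u_i$. We will reduce this task to the following setting.

\begin{defn}
A \emph{rooted system} $(V,f,s)$ is a system with an element $s$ such
that $f(Y)\ge\tau$ for every nonempty $Y\subseteq V-s$, where
$\tau=f(\{s\})$. A \emph{level} is an extreme set containing $s$. A set
$W$ is \emph{narrow} if $f(W)<\tau$ or $W=\{s\}$. A narrow set is
\emph{stable} if it minimizes $f$ among its own nonempty subsets.
\end{defn}

All narrow sets contain $s$. They form a chain, since two incomparable
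narrow sets would violate \eqref{eq-posi}. Every level is stable. For
$C\ni s$, let $W(C)$ denote a $(\{s\},C)$-minimizer, chosen to be $\{s\}$
if the minimum is $\tau$. Then $W(C)$ is stable, and by
Lemma~\ref{lem-basic}(c) it contains every level contained in $C$.

Throughout this section $(V,f,s)$ is a rooted system on $n$ elements
and $X$ is a fixed level that is unknown to us. We may make
\emph{tests}. A test takes a set $C$ and tells us whether
$X\subseteq C$. A \emph{step} is either one test or $O(\SFM(n))$ oracle
calls. The goal is to shrink the system while preserving $X$.

\begin{lem}\label{lem-reduce}
If $n\ge40$, then in $O(\log^3n)$ steps we can find a set $T\supseteq X$
and a partition of $T$ into at most $0.9n$ classes such that $X$ is a
union of classes.
\end{lem}

The proof maintains a stable set $T\supseteq X$ and two numbers. The
first, $\rho$, bounds $|T\sm X|$. The second, $\kappa$, bounds the cost of
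certain cuts associated with the narrow sets between $X$ and $T$. We
show how to halve one of the two numbers in $O(\log^2 n)$ steps. If
$\rho$ drops below $1$, we have found $X$. If $\kappa$ drops by a factor
of order $n$, we can identify many pairs that $X$ does not separate.
We begin with two search routines.

\begin{lem}\label{lem-search}
Given $K\subseteq V$, in $O(\log n)$ steps we can find an element of
$K\cap X$ or decide that there is none. The same holds for $K\sm X$.
\end{lem}

\begin{proof}
A set $B$ meets $X$ exactly when $X\not\subseteq V\sm B$, so the first
task is a binary search. For the second, remove $s$ from $K$. While
$|K|\ge2$, split $K$ into halves $A$ and $B$ and compute
\[
\alpha_A=\min\{f(Y):A\subseteq Y\subseteq V\sm(B+s)\},\qquad
\gamma_A=\min\{f(Y):B+s\subseteq Y\subseteq V\sm A\}.
\]
Replace $K$ by $A$ if $\gamma_A<\alpha_A$, and by $B$ otherwise. Test the
element that remains at the end.

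We must show that if exactly one half is contained in $X$, then we keep
the other half. Suppose $B\subseteq X$ and $A\not\subseteq X$, and let $Y$
attain $\alpha_A$. The set $Y\sm X$ is nonempty and avoids $s$, and
$X\ne\{s\}$, so $f(Y\sm X)\ge\tau>f(X)$. By \eqref{eq-posi},
$\gamma_A\le f(X\sm Y)<f(Y)=\alpha_A$, and we keep $A$.

Now suppose $A\subseteq X$ and $B\not\subseteq X$. Define $\alpha_B$ and
$\gamma_B$ by exchanging $A$ and $B$. The same argument gives
$\gamma_B<\alpha_B$. Applying \eqref{eq-posi} to sets attaining $\gamma_A$
and $\gamma_B$ gives $\alpha_A+\alpha_B\le\gamma_A+\gamma_B$. Hence
$\alpha_A<\gamma_A$, and we keep $B$.
\end{proof}

For a stable set $T$ and a nonempty $A\subseteq T$, define the
\emph{excess} $\eps_T(A)=f(A)-f(T)\ge0$. From \eqref{eq-sub} and
\eqref{eq-posi} we get, for $A,B\subseteq T$,
\begin{align}
\eps_T(A\cap B),\ \eps_T(A\cup B)&\le\eps_T(A)+\eps_T(B)
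 &&\text{if }A\cap B\ne\emptyset,\label{eq-e1}\\
\eps_T(A\sm B)&\le\eps_T(A)+\eps_T(B)
 &&\text{if }A\sm B\ne\emptyset\ne B\sm A.\label{eq-e2}
\end{align}

\begin{defn}
Let $T\supseteq X$ be stable. A set $R\subseteq T$ is a
\emph{$\kappa$-anchor} for $T$ if it meets $X$ and, for every narrow $W$
with $X\subseteq W\subseteq T$,
\[
\eps_T(R\cup W)\le\kappa\qquad\text{and}\qquad
\eps_T(R\cup(T\sm W))\le\kappa.
\]
\end{defn}

Anchors survive when $T$ shrinks. Let $T'$ be stable with
$X\subseteq T'\subseteq T$. If $A\subseteq T$ meets $T'$, then
\eqref{eq-sub} and $f(A\cup T')\ge f(T)$ give
$\eps_{T'}(A\cap T')\le\eps_T(A)$. So if $R$ is a $\kappa$-anchor for $T$,
then $R\cap T'$ is a $\kappa$-anchor for $T'$. The next lemma produces
new anchors from three sets that are cheap to remove.

\begin{lem}\label{lem-anchor}
Let $T\supseteq X$ be stable. Let $Y_1,Y_2,Y_3$ be disjoint subsets of
$T$, each meeting $X$, with $\eps_T(T\sm Y_i)\le\eta$ for all $i$. Then each
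$Y_i$ is a $6\eta$-anchor for $T$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $Y_1$. Write $\eps=\eps_T$. Let $W$ be
narrow with $X\subseteq W\subseteq T$, and put $Z=T\sm W$. Note that $W$
meets every $Y_i$.

First, $\eps(W)\le\eta$. This is clear if $Z=\emptyset$. Otherwise, at
most one $Y_i$ contains $s$ and at most one contains $Z$, so we can choose
$i$ such that $Y_i$ contains neither. The sets $W\cap Y_i$ and $Z\sm Y_i$
are then nonempty and avoid $s$. Applying \eqref{eq-posi} to $W$ and
$T\sm Y_i$ gives
\[
2f(W)\le2\tau\le f(W\cap Y_i)+f(Z\sm Y_i)\le f(W)+f(T)+\eta,
\]
as claimed. Next, \eqref{eq-e2} for $T\sm Y_2$ and $T\sm Y_1$ gives
$\eps(Y_1)\le2\eta$. Hence $\eps(Y_1\cup W)\le3\eta$ by \eqref{eq-e1}.

Finally, $W\sm Y_1=W\cap(T\sm Y_1)$ is nonempty, so its excess is at
most $2\eta$. For $j=2,3$, let
\[
B_j=(T\sm Y_j)\sm(W\sm Y_1)=(Y_1\cup Z)\sm Y_j.
\]
This set contains $Y_1$, and the opposite difference is
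$W\cap Y_j\ne\emptyset$. So $\eps(B_j)\le3\eta$ by \eqref{eq-e2}. As
$B_2\cup B_3=Y_1\cup Z$, we conclude from \eqref{eq-e1} that
$\eps(Y_1\cup Z)\le6\eta$.
\end{proof}

Given a $\kappa$-anchor $R$ for $T$, put $N=T\sm R$ and define, for
$Y\subseteq N$,
\begin{equation}\label{eq-ek}
e(Y)=\eps_T(T\sm Y),\qquad k(Y)=e(Y)+e(N\sm Y)-e(N).
\end{equation}
All the sets $T\sm Y$ contain $R$, so $e$ is submodular on $2^N$. It is
nonnegative, with $e(\emptyset)=0$ and $e(N)=\eps_T(R)\le\kappa$; for the
last bound take $W=T$ in the definition of an anchor. The function $k$
is symmetric and submodular on $2^N$, with $k(\emptyset)=0$. Therefore
$k\ge0$ and $k(A\sm B)\le k(A)+k(B)$. The definitions also give
\begin{equation}\label{eq-k}
e(Y)\le k(Y)+\kappa,\qquad\text{and}\qquad k(N\sm W)\le2\kappa
\quad\text{for narrow $W$ with } X\subseteq W\subseteq T.
\end{equation}

The following lemma is our substitute for random sampling. It finds a
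set $U$ that meets every set whose size is large compared with its
$k$-value. The elements of $U$ are separated by a few cuts, and these
cuts are cheap inside every small set of low $k$-value.

\begin{lem}\label{lem-sample}
Let $\mu>0$ and $L=\lceil\log_2n\rceil$. In $L$ steps we can find sets
$U,S_1,\dots,S_L\subseteq N$ such that
\begin{enumerate}
\item[(a)] any two elements of $U$ are separated by some $S_b$;
\item[(b)] $\mu|I|\le k(I)$ for every $I\subseteq N\sm U$;
\item[(c)] $k(S_b\cap Z)\le\mu|Z|+2k(Z)$ for every $b$ and every
$Z\subseteq N$.
\end{enumerate}
\end{lem}

\begin{proof}
Give the elements of $N$ distinct names of $L$ bits. Let
$c(Y)=k(Y)-\mu|Y|$, which is submodular, and start with $U=N$. For
$b=1,\dots,L$, let $B$ be the set of elements of $U$ whose $b$th bit is
$0$. Let $S_b$ minimize $c$ over the subsets of $N\sm B$, and replace $U$
by $B\cup(U\cap S_b)$. From then on, an element of $U$ lies in $S_b$
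exactly when its $b$th bit is $1$. This gives (a).

Property (b) holds initially. Suppose that it holds before round $b$,
and let $I$ avoid the new set $U$. Then $I\cap S_b$ avoids the old set
$U$, so $c(I\cap S_b)\ge0$. Also $I\cup S_b$ avoids $B$, so
$c(I\cup S_b)\ge c(S_b)$. Submodularity now gives $c(I)\ge0$.

For (c), write $S=S_b$. Since $c(S)\le c(S\sm Z)$, we have
$k(S)-k(S\sm Z)\le\mu|Z|$. Moreover,
\[
k(S\cap Z)\le k(S)+k(Z)-k(S\cup Z),\qquad
k(S\sm Z)\le k(S\cup Z)+k(Z).
\]
Adding these three inequalities gives (c).
\end{proof}

For $u\in U$, let $P_u$ be the set of elements of $N$ that lie on the
same side as $u$ of every $S_b$. By (a), the sets $P_u$ are disjoint.
Algorithm~\ref{alg-sweep} moves down the chain of narrow sets, passing
the elements of $U\sm X$. Those that are cheap to remove are passed all
at once, and each of the others will be paid for by a potential.

\begin{algorithm}[ht]
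\caption{Sweep $(T,R,\kappa,\rho)$}\label{alg-sweep}
\begin{algorithmic}[1]
\Require{A stable set $T\supseteq X$, a $\kappa$-anchor $R$ for $T$,
and $\rho\ge|T\sm X|$, where $\kappa,\rho>0$.}
\State{Apply Lemma~\ref{lem-sample} with $\mu=16\kappa/\rho$. Set
$\eta\gets\kappa/12$ and $T'\gets T$.}
\Loop
 \State{For each $u\in U\cap T'$, find a $(T'\sm P_u,\,T'-u)$-minimizer
 $A_u$.}\label{line-local}
 \State{$Q\gets\{u\in U\cap T':\eps_{T'}(A_u)\le\eta\}$.}
 \If{$Q\cap X$ contains three distinct elements $u,v,w$}
  \State{Return $T'$ and the anchors $T'\sm A_u$ and
  $T'\sm A_v$.}\label{line-anchors}
 \EndIf
 \State{$T^\circ\gets W(T'\sm(Q\sm X))$.}
 \If{$U\cap T^\circ\subseteq X$}
  \State{Return $T^\circ$.}\label{line-done}
 \EndIf
 \State{Find $u\in(U\cap T^\circ)\sm X$ and set
 $T'\gets W(T^\circ-u)$.}\label{line-next}
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem-sweep}
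Algorithm~\ref{alg-sweep} takes $O(\log^2n)$ steps and returns a stable
set $T^*$ with $X\subseteq T^*\subseteq T$. Either it also returns two
disjoint $(\kappa/2)$-anchors for $T^*$, or
$|T^*\sm(X\cup R)|\le\rho/4$.
\end{lem}

\begin{proof}
The sets $T'$ and $T^\circ$ are always stable and contain $X$. The
minimizations in line~\ref{line-local} are well defined, because
$T'\sm P_u$ contains the nonempty set $R\cap X$. Their ground sets are
disjoint, so together they take one step. By Lemma~\ref{lem-search}, in
$O(\log n)$ steps we find either three elements of $Q\cap X$ or all of
$Q\cap X$; in the second case we know $Q\sm X$. The same lemma handles
$(U\cap T^\circ)\sm X$. Thus an iteration takes $O(\log n)$ steps.

In line~\ref{line-anchors}, the three sets $T'\sm A_u$, $T'\sm A_v$ and
$T'\sm A_w$ lie in $P_u$, $P_v$ and $P_w$, so they are disjoint. They
contain $u$, $v$ and $w$, so they meet $X$. By Lemma~\ref{lem-anchor}
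they are $(\kappa/2)$-anchors for $T'$. In line~\ref{line-done}, the set
\[
I=T^\circ\sm(X\cup R)=(N\sm X)\sm(N\sm T^\circ)
\]
avoids $U$, and $k(I)\le4\kappa$ by \eqref{eq-k}.
Lemma~\ref{lem-sample}(b) gives $|I|\le4\kappa/\mu=\rho/4$.

It remains to bound the number of iterations. Let $Z=N\sm X$, and let
$\Y$ be the list of the $2L$ sets $Z\cap S_b$ and $Z\sm S_b$. Consider
the potential
\[
\Phi(T')=\sum_{Y\in\Y}\eps_{T'}(T'\sm Y)\ge0.
\]
We have $k(Z)\le2\kappa$ and $\mu|Z|\le16\kappa$. By
Lemma~\ref{lem-sample}(c), $k(Z\cap S_b)\le20\kappa$, and hence
$k(Z\sm S_b)\le22\kappa$. So \eqref{eq-k} gives
$\Phi(T)=\sum_{Y\in\Y}e(Y)\le44L\kappa$.

Suppose that a complete iteration replaces $T'$ by $T''$. Put
$J=T'\sm T''$, and let $u$ be the element chosen in
line~\ref{line-next}. For $Y\in\Y$, the sets $T'\sm Y$ and $T''$ both
contain $X$. Their intersection is $T''\sm Y$ and their union is
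$T'\sm(Y\cap J)$. By \eqref{eq-sub},
\[
\eps_{T'}(T'\sm Y)-\eps_{T''}(T''\sm Y)\ge
\eps_{T'}(T'\sm(Y\cap J))\ge0.
\]
We have $u\in Z\cap J$. The members of $\Y$ that contain $u$ have
intersection $Z\cap P_u$, and $Z\cap P_u\cap J=P_u\cap J$. So the union
of the corresponding sets $T'\sm(Y\cap J)$ is $T'\sm(P_u\cap J)$.
Summing over $\Y$ and using \eqref{eq-e1}, we obtain
\[
\Phi(T')-\Phi(T'')\ge\eps_{T'}(T'\sm(P_u\cap J))\ge\eps_{T'}(A_u)>\eta.
\]
The second inequality holds because $T'\sm(P_u\cap J)$ is feasible for
the minimization that defines $A_u$. The third holds because
$u\in T^\circ\sm X$, and so $u\notin Q$. There are therefore at most
$44L\kappa/\eta=O(\log n)$ complete iterations.
\end{proof}

To prove Lemma~\ref{lem-reduce} we need a starting value of $\kappa$
that is not much larger than the value at which contraction becomes
possible. We obtain it from the values of $f$ on pairs.

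\begin{proof}[Proof of Lemma~\ref{lem-reduce}]
For all distinct $u,v\in V$, compute
\[
\beta(u,v)=f(\{u,v\})-\min\{f(\{u\}),f(\{v\})\}.
\]
Choose $q=\lfloor n/4\rfloor$ disjoint pairs greedily, each time taking
a pair of unused elements with the largest $\beta$. Let $\theta$ be the
value of the last chosen pair, and let $K$ be the set of unused
elements. Then $|K|\ge n/2$, every chosen pair has $\beta\ge\theta$, and
every pair in $K$ has $\beta\le\theta$.

Apply Lemma~\ref{lem-search} to $K$. If $K\subseteq X$, take $T=V$, with
$K$ as one class and all other classes singletons. If $|K\cap X|\le2$,
take $T=V\sm(K\sm X)$, with singleton classes. In both cases there are
at most $n/2+2$ classes, and we are done.

Otherwise we have found $u\in K\sm X$ and distinct
$v_1,v_2,v_3\in K\cap X$. Let $T=W(V-u)$. Applying \eqref{eq-posi} to $T$
and $\{u,v_i\}$ gives
\[
\eps_T(T-v_i)\le f(\{u,v_i\})-f(\{u\})\le\theta.
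\]
Applying \eqref{eq-sub} to $T-v_1$ and $X$ gives
$\eps_T(T-v_1)\ge f(X-v_1)-f(X)>0$, so $\theta>0$. By
Lemma~\ref{lem-anchor}, $R_1=\{v_1\}$ and $R_2=\{v_2\}$ are disjoint
$\kappa$-anchors for $T$, with $\kappa=6\theta$. Set $\rho=n$.

We repeat the following round as long as $\rho\ge1$ and
$\kappa\ge\theta/(9n)$. Run Algorithm~\ref{alg-sweep} with $R_1$ and, if
it returns no anchors, run it again with $R_2$. After each run, replace
$T$ by the returned set and intersect the anchors with it. If a run
returns new anchors, take them as $R_1,R_2$ and halve $\kappa$. If neither
does, then $|T\sm X|\le\rho/2$, since every element lies outside $R_1$ or
outside $R_2$; in this case halve $\rho$. There are $O(\log n)$ rounds,
and they take $O(\log^3n)$ steps in all.

If we stop with $\rho<1$, then $T=X$ and one class suffices. So assume
that $\kappa<\theta/(9n)$. Call $v\in T$ \emph{heavy} if
$\eps_T(T-v)\ge\theta/3$, and \emph{light} otherwise.

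We claim that for each heavy $v$, with $O(n)$ oracle calls, we can find
a \emph{partner} $w\in T-v$ such that $X$ contains both or neither of $v$
and $w$. Choose an anchor that avoids $v$, and define $N$, $e$ and $k$
from it by \eqref{eq-ek}. For $S\subseteq N-v$, let $d(S)=e(S+v)-e(S)$.
Then
\[
d(\emptyset)\ge\theta/3>3n\kappa,\qquad d(N-v)\le e(N)\le\kappa.
\]
Adding the elements of $N-v$ one at a time, we find $S$ and $w$ with
$d(S)-d(S+w)>2\kappa$. Let $A$ be whichever of $N\cap X$ and $N\sm X$
contains $v$, and suppose that $w\notin A$. By submodularity of $e$, the
function $\delta(Y)=e(Y\cap A)+e(Y\sm A)-e(Y)$ is nondecreasing in $Y$.
It satisfies $\delta(\emptyset)=0$ and $\delta(N)=k(A)\le2\kappa$. But then
\[
d(S)-d(S+w)\le d(S\cap A)-d(S+w)=\delta(S+w+v)-\delta(S+w)\le2\kappa,
\]
a contradiction. This proves the claim.

Join each heavy element to its partner, and take as classes the
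connected components of the resulting graph on $T$. Then $X$ is a union
of classes. If there are $h$ heavy elements, there are at most
$|T|-h/2$ classes.

To bound this number, let $a,b,c$ be distinct light elements. By
\eqref{eq-e1}, $\eps_T(T\sm\{a,b\})<2\theta/3$. Applying \eqref{eq-e2} to
$T-c$ and $T\sm\{a,b\}$ gives $\eps_T(\{a,b\})<\theta$. Singletons have
nonnegative excess, so $\beta(a,b)<\theta$. Thus, if there are at least
three light elements, no chosen pair consists of two light elements.
If there are fewer, at most one chosen pair does. In either case at
least $q-1$ chosen pairs contain an element that is heavy or lies
outside $T$, so $(n-|T|)+h\ge q-1$. The number of classes is at most
$n-(q-1)/2\le(7n+7)/8\le0.9n$.
\end{proof}

\section{Hereditary minimization problem}\label{sec-hereditary}

We first find all levels of a rooted system, and then all extreme sets
of an arbitrary system. Both algorithms use contraction, in the
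following form.

Let $(V,f)$ be a system and let $s\in T\subseteq V$. Let $\Pi$ be a
partition of $T$, and let $S_0$ be the class of $s$. Suppose that $\tau$
satisfies $f(Y)\ge\tau$ for all nonempty $Y\subseteq T\sm S_0$. The
\emph{contraction at threshold $\tau$} has ground set $\Pi$ and root
$S_0$. It gives each set of classes the value of its union, except that
$\{S_0\}$ gets the value $\min\{\tau,f(S_0)\}$.

\begin{lem}\label{lem-contract}
The contraction is a rooted system. Let $X\ni s$ be an extreme set of
$(V,f)$ that is a union of classes. If $X=S_0$ or $f(X)<\tau$, then the
classes in $X$ form a level of the contraction.
\end{lem}

\begin{proof}
Passing to unions of classes preserves \eqref{eq-sub} and
\eqref{eq-posi}. Both inequalities are identities when $A$ or $B$ is a
singleton, so lowering the value of a singleton preserves them too. The
root has the smallest value required by the definition, by the choice
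of $\tau$. If $X\ne S_0$, then $f(X)<\min\{\tau,f(S_0)\}$, so $X$ remains
extreme.
\end{proof}

When we contract a rooted system, we always use the threshold
$\tau=f(\{s\})$. Every level that is a union of classes then remains a
level.

\begin{prop}\label{prop-levels}
All levels of a rooted system on $n$ elements can be found with
$O(\SFM(n)\log^3n)$ oracle calls.
\end{prop}

\begin{proof}
We use exhaustive search if $n<80$. Otherwise we divide the problem
into at most three problems of half the size. Observe first that for a
level $X$ and a set $C\ni s$,
\begin{equation}\label{eq-test}
X\subseteq C\quad\Longleftrightarrow\quad f(W(C))\le f(X).
\end{equation}
The forward implication is clear. Conversely, $X$ and $W(C)$ are narrow
and hence nested, and $f(W(C))\le f(X)$ rules out $W(C)\subsetneq X$.

We answer tests by the following rule. If $s\notin C$, answer no.
Otherwise compute $W(C)$. If its value has occurred in an earlier test,
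repeat the earlier answer. If the value is new, \emph{record} $W(C)$, and
answer yes exactly when $|W(C)|>n/2$. Each test takes at most
$\SFM(n)+O(1)$ calls.

Begin by testing $\{s\}$ and then $V$. If the second answer is no, then
$|W(V)|\le n/2$. All levels lie in $W(V)$, and we recurse on this set.
So assume that the answer is yes.

The recorded sets are stable and have distinct values. Hence they form
a chain along which $f$ strictly decreases. At any moment, let $W^-$ be
the largest recorded set of size at most $n/2$, and let $W^+$ be the
smallest recorded set of size more than $n/2$. Among the tests with
$s\in C$, those answered yes have $f(W(C))\le f(W^+)$, and those
answered no have $f(W(C))\ge f(W^-)$. By \eqref{eq-test}, all answers so
far are correct for every level $X$ with
\begin{equation}\label{eq-middle}
f(W^+)\le f(X)<f(W^-).
\end{equation}
Such a level always exists. Indeed, by Lemma~\ref{lem-basic}(b), the
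stable set $W^+$ contains an extreme set of value $f(W^+)<\tau$, and this
set must contain $s$.

Using these answers, apply Lemma~\ref{lem-reduce} and contract. Repeat
until at most $n/2$ classes remain, which takes at most seven
applications. A test in a contracted system is answered by testing the
union of the classes. At every moment, the computation so far is a
valid execution for some hidden level. So it ends after
$O(\SFM(n)\log^3n)$ calls. It is also a valid execution for each level
satisfying \eqref{eq-middle} with the final $W^-$ and $W^+$, and all these
levels survive in the final contraction.

A level with $f(X)\ge f(W^-)$ is contained in $W^-$, by \eqref{eq-test}.
A level with $f(X)<f(W^+)$ is not contained in the stable set $W^+$, so it
contains $W^+$. Every level therefore survives in one of three rooted
systems: the final contraction, the restriction to $W^-$, and the
contraction of $V$ whose only nonsingleton class is $W^+$. Each has at
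most $\lceil n/2\rceil$ elements.

We solve these recursively and collect the resulting subsets of $V$,
together with $\{s\}$. We then discard each set that has a proper subset
in the collection of no greater value. By Lemma~\ref{lem-basic}(b),
exactly the levels remain. At depth $d$ of the recursion there are at
most $3^d$ systems, each of size less than $n/2^d+1$. By \eqref{eq-cost},
the total cost is $O(\SFM(n)\log^3n)\sum_d(3/4)^d$.
\end{proof}

The next lemma removes the assumption that the system is rooted. Its
first part uses the familiar monotonicity of minimizers over nested
domains~\cite{Top}.

\begin{lem}\label{lem-add}
Let $(C,f)$ be a system on $m\ge2$ elements and let $s\in C$. Given all
extreme subsets of $C-s$, we can find all extreme subsets of $C$ with
$O(\SFM(m)\log^3m)$ oracle calls.
\end{lem}

\begin{proof}
Let $D_1,\dots,D_q$ be the maximal sets among the extreme subsets of
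$C-s$, ordered so that $f(D_1)\ge\dots\ge f(D_q)$. They partition $C-s$.
Put $B_j=\{s\}\cup D_1\cup\dots\cup D_j$. For $j\ge1$ we have
\begin{equation}\label{eq-lower}
f(Y)\ge f(D_j)\qquad\text{for all nonempty }Y\subseteq B_j-s,
\end{equation}
because $Y$ contains an extreme set of value at most $f(Y)$, and that
set lies in some $D_i$ with $i\le j$.

We compute $(\{s\},B_j)$-minimizers $M_j$ with
$\{s\}=M_0\subseteq M_1\subseteq\dots\subseteq M_q$, as follows. First
find $M_q$. Given $M_a\subseteq M_b$ and $j=\lfloor(a+b)/2\rfloor>a$, let
$M_j$ be an $(M_a,M_b\cap B_j)$-minimizer, and continue with both halves
of the index range. To see that this is correct, let $Y$ be any
$(\{s\},B_j)$-minimizer. By \eqref{eq-sub} and the optimality of $M_b$, the
set $Y\cap M_b$ is also one. By \eqref{eq-sub} and the optimality of $M_a$,
so is $(Y\cap M_b)\cup M_a$. At each depth of the bisection the ground
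sets are disjoint, so the cost is $O(\SFM(m)\log m)$.

Call an index $j$ \emph{good} if $j=0$ or $f(M_j)<f(D_j)$. For consecutive
good indices $a<b$, partition $M_b$ into $M_a$ and singletons, and
contract at threshold $f(D_b)$. This is allowed by \eqref{eq-lower}.
Apply Proposition~\ref{prop-levels} to each of these rooted systems.
Their sizes are at most $m$ and add up to at most $2m$, so the total
cost is $O(\SFM(m)\log^3m)$.

We claim that every extreme set $X$ with $\{s\}\subsetneq X\subseteq C$ is
found in this way. By Lemma~\ref{lem-basic}(a), each $D_i$ that meets $X$
is a proper subset of $X$, and so $f(D_i)>f(X)$. Let $j$ be the largest
index with $f(D_j)>f(X)$. Then $X\subseteq B_j$, and hence
$X\subseteq M_j$ by Lemma~\ref{lem-basic}(c). Also
$f(M_j)\le f(X)<f(D_j)$, so $j$ is good.

Let $b$ be the smallest good index with $X\subseteq M_b$, and let $a$ be
the preceding good index. Since $1\le b\le j$, we have $f(X)<f(D_b)$.
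Moreover $M_a\subseteq X$. Otherwise $a\ge1$, and we would have both
$f(M_a\sm X)\ge f(D_a)>f(M_a)$ and $f(X\sm M_a)>f(X)$, contradicting
\eqref{eq-posi}. By Lemma~\ref{lem-contract}, $X$ is a level of the system
built from $a$ and $b$. This proves the claim.

We add $\{s\}$ and the sets found to the given list, and filter.
\end{proof}

\begin{thm}\label{thm-system}
All extreme sets of a system on $n\ge2$ elements can be found
deterministically with $O(\SFM(n)\log^3n)$ oracle calls.
\end{thm}

\begin{proof}
Compute the ordering and the regions of Proposition~\ref{prop-order}.
For $i=1,\dots,n$, find the extreme subsets of $C_i$ by
Lemma~\ref{lem-add} with $s=u_i$; if $C_i=\{u_i\}$, just list this set. The
input needed by the lemma is available. Indeed, an extreme subset of
$C_i-u_i$ has last element $u_j$ for some $j<i$, so it was found in $C_j$.
By Proposition~\ref{prop-order}(a) every extreme set is found, and by
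part (b) the cost is as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-extreme}]
Fix $r\in V$ and apply Theorem~\ref{thm-system} to $(V-r,f)$. Let $D$ be
an extreme subset of $V-r$ of minimum value, and pick $t\in D$. Apply the
theorem again to $(V-t,f)$.

Let $X\ne V$ be an extreme set containing $r$. By
Lemma~\ref{lem-basic}(b) and symmetry, $f(D)\le f(V\sm X)=f(X)$. So $D$ is
not a subset of $X$, and clearly $X$ is not a subset of $D$. The proof of
Lemma~\ref{lem-basic}(a) uses only \eqref{eq-posi}, which holds on all of
$V$. Hence $X\cap D=\emptyset$, and $X$ is found in the second run. Finally,
we add $V$ as a candidate and filter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Since $\I$ is hereditary, an optimal solution is minimal if and only if
it is extreme. List the at most $2n-1$ extreme sets by
Theorem~\ref{thm-extreme}, and test each for membership in $\I$. Among
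the members, return those of minimum value. With the algorithm
of~\cite{EN} we may take $\SFM(m)=O(m^2\log(2m))$, which gives the stated
bounds.
\end{proof}

\section{Extensions}\label{sec-ext}

Theorem~\ref{thm-system} does not assume symmetry. So
Theorem~\ref{thm-main} holds for every intersecting submodular and
intersecting posimodular function. This includes restrictions of
symmetric submodular functions, as well as sums of a symmetric
submodular function and a nonnegative modular function.

The list of extreme sets does not depend on $\I$. Once it is known,
each further hereditary family costs $O(n)$ membership tests and no
evaluations of $f$. The same list lets us minimize $f+h$ over the
nonempty members of $\I$, for any nondecreasing set function $h$, with
$O(n)$ evaluations of $h$. Indeed, let $X$ be a minimal optimal solution
and let $\emptyset\ne Y\subsetneq X$. Then
$f(Y)+h(Y)>f(X)+h(X)\ge f(X)+h(Y)$, so $X$ is extreme for $f$.

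The cubic algorithm of~\cite{GS} also applies to the set functions of
Rizzi~\cite{Riz}, which need not be submodular. Our method does not
cover these, nor does it work in the comparison model of~\cite{FW}.

We do not prove that our bounds are optimal. They are within factors
$O(\log n)$ and $O(\log^3n)$ of the best known bound for a single ordinary
submodular minimization. The best deterministic lower bound that we
know for the unconstrained problem is only linear~\cite{LLSZ}. It
remains open whether a combinatorial algorithm can solve either problem
with $O(n^2)$ oracle calls, and whether a subquadratic number of calls
suffices.

\end{document}
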